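\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
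\newcommand{\QQ}{\mathbb Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\Ct}{\mathsf C_2}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Dual}{\mathsf{Dual}}
\newcommand{\Herm}{\mathsf{Herm}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\sSt}{\underline{\mathsf{St}}}
\newcommand{\fil}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{$\EE_n$-Hall Algebras and their K-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Waldhausen construction turns the space of objects of an exact $\infty$-category into an associative algebra in spans, the universal Hall algebra. We show that this is the first member of an infinite sequence. If the $\infty$-category carries a duality that is coherent to order $n$, then its self-dual objects form an $\EE_n$-algebra in the ordinary $\infty$-category of spans, and in general not an $\EE_{n+1}$-algebra. The operations are given by Stokes data on the sphere $S^{n-1}$. For $n=2$ we obtain braided monoidal Hall categories of bilinear forms and of automorphisms. We then compute the K-theory of these algebras for additive $\infty$-categories by means of a general excision theorem. The same theorem realizes the homotopy pullback of K-theory along two arbitrary ring homomorphisms as the K-theory of a $2$-Segal space of patching data.
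\end{abstract}

\tableofcontents

\section{Introduction}

The associativity of Hall algebras has a geometric source. The Waldhausen construction $S_\bullet(\cA)$ of an exact $\infty$-category is a $2$-Segal space \cite{DK,GKT}, and $2$-Segal spaces are the same as associative algebras in the $\infty$-category $\Span(\cS)$ of spans of spaces \cite{Ste}. G\"odicke \cite{God} extended this dictionary to algebra morphisms and bimodules, and used dualities on $\cA$ to produce modules.

It is natural to ask for Hall algebras that are braided or, more generally, $\EE_n$. The algebra $S_\bullet(\cA)$ is not of this kind, since it distinguishes subobjects from quotients. G\"odicke, Ho and Stern \cite{GHS} have announced a construction of \emph{lax} $\EE_n$-algebras from iterated Waldhausen constructions. These live in an $(\infty,\infty)$-category of spans, and the invertibility of their braidings is a property to be checked after linearization. In this text we construct Hall algebras that are $\EE_n$-algebras in the usual sense, already in $\Span(\cS)$. The commutativity comes from a partially coherent duality.

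The group $\Ct$ acts on the $\infty$-category of exact $\infty$-categories by taking opposites. An \emph{exact $\infty$-category with duality} is a homotopy fixed point $\cB$, and $\Herm(\cB)=(\cB^\simeq)^{h\Ct}$ is its space of objects with a nondegenerate symmetric form.

\begin{definition}
Let $n\geq1$. An \emph{exact $\infty$-category with $n$-duality} is a $\Ct$-equivariant local system $\theta\mapsto\cA_\theta$ of exact $\infty$-categories on the sphere $S^{n-1}$ with its antipodal action. Its space of \emph{self-dual objects} is
\[
\Herm_n(\cA)=\Big(\lim_{\theta\in S^{n-1}}\cA_\theta^\simeq\Big)^{h\Ct}.
\]
\end{definition}

A $1$-duality is no structure at all, and $\Herm_1(\cA)$ is the space of objects. A $2$-duality is an equivalence $D:\cA^\op\simeq\cA$, not necessarily involutive, and $\Herm_2(\cA)$ is the space of objects $E$ with an equivalence $E\simeq DE$. A duality gives a constant $n$-duality for every $n$, and then $\Herm(\cA)=\lim_n\Herm_n(\cA)$.

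Write $N_\bullet(M)$ for the bar construction of an $\EE_\infty$-monoid $M$. Forming split flags defines a map $N_\bullet(\cB^\simeq)\to S_\bullet(\cB)$. For an exact functor $\varphi:\cA\to\cB$ whose target has a duality, we define the \emph{Gram--Schmidt construction}
\begin{equation}\label{eq:G}
G_\bullet(\varphi)=S_\bullet(\cA)\times_{S_\bullet(\cB)}N_\bullet(\Herm(\cB)).
\end{equation}
It is a pullback of $2$-Segal spaces and hence $2$-Segal. For ordinary categories, a $k$-simplex is a flag $E_1\subset\dots\subset E_k$ in $\cA$ with a symmetric form on $\varphi E_k$ that is nondegenerate on every $\varphi E_j$. Our first main result is the following.

\begin{theorem}\label{thm:A}
Let $\cA$ be an exact $\infty$-category with $n$-duality.
\begin{itemize}
\item[(1)] The space $\Herm_n(\cA)$ is an $\EE_n$-algebra in $\Span(\cS)$, naturally in $\cA$.
\item[(2)] The underlying associative algebra is that of the $2$-Segal space $G_\bullet(\varphi)$, where $\varphi$ restricts sections of $\cA$ from a closed hemisphere to the equator. For $n=1$ this is the Waldhausen construction.
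\item[(3)] For every $n$ there is an $\cA$ for which this structure does not extend to an $\EE_{n+1}$-algebra.
\end{itemize}
\end{theorem}

For $n=2$ and finite dimensional vector spaces, the self-dual objects are the nondegenerate bilinear forms, with no symmetry imposed. The product counts nondegenerate subspaces, and the braiding is mutation. Linearizing Theorem~\ref{thm:A} gives $\EE_n$-monoidal Hall categories for all $n$ (Corollary~\ref{cor:lin}).

The Waldhausen construction also defines K-theory, by $K(\cA)=\Omega|S_\bullet(\cA)|$. Our second main result determines the corresponding invariant of the new algebras. An exact $\infty$-category is \emph{split} if all its exact sequences split. For a split $\cB$ with duality, let $\GW(\cB)$ be the group completion of $\Herm(\cB)$.

\begin{theorem}\label{thm:B}
Let $\cB$ be a split exact $\infty$-category with duality and let $\varphi:\cA\to\cB$ be an essentially surjective exact functor. There is a natural equivalence of infinite loop spaces
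\[
\Omega|G_\bullet(\varphi)|\simeq K(\cA)\times_{K(\cB)}\GW(\cB).
\]
\end{theorem}

In other words, geometric realization preserves the pullback \eqref{eq:G}. This is a form of excision, and it needs no flatness or surjectivity hypothesis on morphisms.

\begin{cor}\label{cor:milnor}
Let $R\to T\leftarrow R'$ be arbitrary ring homomorphisms, and let $K^f$ denote the K-theory of finitely generated free modules. Let $X_k$ be the groupoid of such modules $P$ over $R$ and $P'$ over $R'$, equipped with an isomorphism $P\otimes_RT\cong P'\otimes_{R'}T$ and with $k$-step flags that have free subquotients and become opposite over $T$. Then
\[
\Omega|X_\bullet|\simeq K^f(R)\times_{K^f(T)}K^f(R').
\]
\end{cor}

\begin{cor}\label{cor:tower}
Let $\cA$ be a split exact $\infty$-category with duality $D$, and let $K^{(n)}(\cA)=\Omega|G_\bullet(\varphi)|$ be the K-theory of its $\EE_n$-Hall algebra. Let $\cA_n\subset\Fun(S^{n-2},\cA)$ be the full subcategory of functors equivalent to constant ones, with the split exact structure and with the duality induced by $D$ and the antipode. Then
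\[
K^{(n)}(\cA)\simeq K(\cA)\times_{K(\cA_n)}\GW(\cA_n).
\]
In particular, $K^{(1)}(\cA)\simeq K(\cA)$, and $K^{(2)}(\cA)$ is the fiber of $1-D:K(\cA)\to K(\cA)$. If the mapping spaces of $\cA$ are $d$-truncated and $n\geq d+3$, then $K^{(n)}(\cA)\simeq\GW(\cA)$.
\end{cor}

The $\EE_n$-Hall algebras therefore interpolate between algebraic and hermitian K-theory.

We now describe the relation to earlier work. The operations in Theorem~\ref{thm:A} are spaces of Stokes filtered local systems, a notion due to Deligne and Malgrange. An $\infty$-categorical theory of these was developed by Porta and Teyssier \cite{PT}, and our Lemma~\ref{lem:lex} is a variant of their d\'evissage by levels. On the circle, the correspondences that occur are closely related to Boalch's fission spaces, and their invariance under deformation is classical isomonodromy \cite{Boa}. Its relation to the cabling of braids is studied in \cite{DRT}, and the action of braids by mutation goes back to work on exceptional collections, see \cite{BK}. What we add is the coherent operadic structure in every dimension, with the Waldhausen construction as its first case. To\"en's brane operations \cite{Toe} make $\Map(S^{n-1},Y)$ an $\EE_n$-algebra in spans for every $Y$. For $Y=\cA^\simeq$ these operations preserve the stalk of a local system, whereas ours add the stalks, as a Hall product should.

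The objects of $X_1$ in Corollary~\ref{cor:milnor} are Milnor's patching data \cite{Mil}. Their usual Waldhausen construction uses flags that \emph{agree} over $T$, and it does not compute the pullback in general. Land and Tamme \cite{LT} repair the failure of excision by changing the ring $T$. We keep the rings and change the flags. The proof of Theorem~\ref{thm:B} adapts Waldhausen's proof of additivity \cite{Wal} to $2$-Segal spaces, and it uses a shearing argument of Quillen \cite{Gra}.

\subsection{Outline}

In Section~\ref{sect:stokes} we define Stokes data on spheres and prove their invariance under deformation. In Section~\ref{sect:hall} we assemble them into an $\EE_n$-algebra and prove Theorem~\ref{thm:A}. Section~\ref{sect:K} contains the proofs of Theorem~\ref{thm:B} and its corollaries. Three formal lemmas are proved in Appendix~\ref{sect:aux}.

Exact $\infty$-categories are understood in the sense of \cite{Bar}. By \cite{Kle}, every exact $\infty$-category has a universal exact functor to a stable one, its \emph{stable hull}, and this functor identifies it with an extension closed full subcategory. We write $\hom$ for mapping spectra in the hull. We write $\bS_k\cA$ for the exact $\infty$-category of $k$-step flags, so that $S_k(\cA)=(\bS_k\cA)^\simeq$. Finally, $\Hyp(\cA)=\cA\times\cA^\op$ carries the duality that exchanges the factors, and $\Herm(\Hyp(\cA))\simeq\cA^\simeq$.

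\section{Stokes Data on Spheres}\label{sect:stokes}

We first explain the idea of the construction. An operation of $\EE_n$ is a configuration of disjoint balls in $\RR^n$. Each direction $\theta\in S^{n-1}$ partially orders the balls by height. We consider local systems on $S^{n-1}$ whose stalk at $\theta$ is filtered by this partial order. Taking graded pieces and forgetting the filtration gives a span
\[
\begin{tikzcd}[row sep=small]
& \{\text{filtered local systems}\}\arrow[dl]\arrow[dr] & \\
\{\text{local systems}\}^k & & \{\text{local systems}\}.
\end{tikzcd}
\]
For $n=1$ there are two directions, and we obtain two flags. Imposing self-duality leaves one of them, which recovers the Hall product. For $n>1$, the composite of two such spans belongs to a different family of partial orders than the composite configuration. The goal of this section is to show that the two families have the same filtered local systems.

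\subsection{Objects Filtered by Posets}

A subset $Z$ of a poset is \emph{convex} if $p\leq q\leq r$ and $p,r\in Z$ imply $q\in Z$. Let $\Pos$ be the category of finite posets in which a morphism $P\rightharpoonup Q$ is a monotone map to $Q$ from a convex subset of $P$.

\begin{construction}\label{constr:fil}
Let $P_+$ be the free pointed category on $P^\op$. It has a zero object, an object for each element of $P$, and a single nonzero morphism $p\to q$ whenever $q\leq p$. By convexity, a morphism $P\rightharpoonup Q$ induces a functor $P_+\to Q_+$ that sends the complement of its domain to zero.

For a stable $\infty$-category $\cC$, let $\cC\fil P$ be the stable $\infty$-category that receives the universal functor
\[
\cC\times P_+\to\cC\fil P,\qquad (E,p)\mapsto E\fil p,
\]
which is exact in the first variable and preserves zero in the second. This is functorial in $\cC$ and in $P\in\Pos$. The universal property is invariant under taking opposites. Hence $(\cC,P)\mapsto\cC\fil P$ is $\Ct$-equivariant for the action $(\cC,P)\mapsto(\cC^\op,P^\op)$.
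\end{construction}

Concretely, $\cC\fil P\simeq\Fun(P,\cC)$, where $E\fil p$ has value $E$ at all $q\geq p$ and vanishes elsewhere; compare \cite[Sect.~6]{CDH}. These objects generate, and $\hom(E\fil p,F)\simeq\hom(E,F(p))$. The morphism $P\rightharpoonup\{p\}$ induces the functor
\[
\gr_pF=\operatorname{cofib}\big(\colim_{q<p}F(q)\to F(p)\big).
\]
By induction, if $\gr_qF=0$ for all $q<p$, then $F(p)\simeq\gr_pF$.

A poset $P$ is \emph{lexicographic} over $Q$, with respect to a map $\pi:P\to Q$, if for $\pi(p)\neq\pi(p')$ we have $p<p'$ exactly when $\pi(p)<\pi(p')$. The fibers $P_q$ are then convex. They may be empty.

\begin{lemma}\label{lem:squares}
Let $\cC$ be a stable $\infty$-category.
\begin{itemize}
\item[(1)] If $P$ is lexicographic over $Q$, then the left square below is Cartesian.
\item[(2)] If the poset $P'$ arises from the poset $P$ by adding a single relation $i<j$, then $\{i,j\}$ is convex in both, and the right square is Cartesian.
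\end{itemize}
\[
\begin{tikzcd}
\cC\fil P\arrow[r]\arrow[d] & \prod_{q\in Q}\cC\fil{P_q}\arrow[d]\\
\cC\fil Q\arrow[r,"\gr"] & \prod_{q\in Q}\cC
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\cC\fil P\arrow[r]\arrow[d] & \cC\fil{P'}\arrow[d]\\
\cC\times\cC\arrow[r] & \cC\fil{i<j}
\end{tikzcd}
\]
\end{lemma}

The proof is in Appendix~\ref{app:squares}.

\subsection{Stokes Orders}

\begin{definition}
A \emph{Stokes order} $P$ on a finite set $I$ is a family of open subsets $O_{ij}\subset S^{n-1}$, for $i\neq j$, such that for every $\theta$ the relation
\[
i<j\iff\theta\in O_{ij}
\]
is a strict partial order $P_\theta$. A morphism of Stokes orders is a partial map of sets that is a morphism in $\Pos$ at every $\theta$. Lexicographic Stokes orders are also defined pointwise. We write $P\subset P'$ if the underlying sets agree and $O_{ij}\subset O'_{ij}$ for all $i,j$.
\end{definition}

\begin{construction}
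Let $\cC$ be a local system of stable $\infty$-categories on $S^{n-1}$. For a nonempty open set $U$, let $\cC(U)=\lim_{\theta\in U}\cC_\theta$, and let $P_U$ be the order in which $i<j$ if $U\subset O_{ij}$. We denote by $\sSt_P$ the sheaf of spaces associated with the presheaf
\[
U\longmapsto\cC(U)\fil{P_U}^\simeq,\qquad\emptyset\longmapsto\ast.
\]
Its stalk at $\theta$ is $\cC_\theta\fil{P_\theta}^\simeq$. The space of \emph{Stokes data} is $\St(P)=\Gamma(S^{n-1},\sSt_P)$. It is functorial in $P$ and $\cC$. For a one-element set we have $\St(\ast)=\cC(S^{n-1})^\simeq$.

We call an inclusion $P\subset P'$ \emph{acyclic} if $\St(P)\to\St(P')$ is an equivalence for every $\cC$.
\end{construction}

Equivalences and pullbacks of sheaves on a manifold can be detected on stalks. Hence Lemma~\ref{lem:squares}(1) gives:

\begin{lemma}\label{lem:lex}
If the Stokes order $P$ is lexicographic over $Q$, then
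\[
\St(P)\simeq\St(Q)\times_{\prod_q\St(\ast)}\prod_q\St(P_q).
\]
\end{lemma}

For a sheaf of spectra $\cH$ and an open set $O$, let $\cH_O$ be the extension by zero of $\cH|_O$.

\begin{lemma}\label{lem:two}
Let $Q$ be a Stokes order on $\{i,j\}$ and let $L_i,L_j\in\St(\ast)$. Consider the locally constant sheaves of spectra $\cH=\Sigma\hom(L_j,L_i)$ and $\cH'=\Sigma\hom(L_i,L_j)$. The fiber of $\gr:\sSt_Q\to\sSt_\ast\times\sSt_\ast$ over $(L_i,L_j)$ is
\[
\Omega^\infty\big(\cH_{O_{ij}}\oplus\cH'_{O_{ji}}\big),
\]
naturally with respect to inclusions of Stokes orders.
\end{lemma}

\begin{proof}
Before sheafification, the fiber over $U$ is the space of extensions $\Omega^\infty\cH(U)$ if $U\subset O_{ij}$. It is $\Omega^\infty\cH'(U)$ if $U\subset O_{ji}$. Otherwise it is a point, which restricts to the split extension. This describes the extension by zero of presheaves, and $\Omega^\infty$ commutes with stalks.
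\end{proof}

\begin{lemma}\label{lem:onepair}
Suppose that $P\subset P'$ differ only for one ordered pair $(i,j)$, and that $O_{ij}$ and $O'_{ij}$ are both homeomorphic to $\RR^{n-1}$. Then $P\subset P'$ is acyclic.
\end{lemma}

\begin{proof}
Put $O=O_{ij}$ and $O'=O'_{ij}$. Let $Q\subset Q'$ be the restrictions of $P\subset P'$ to $\{i,j\}$. Let $\iota:T\to S^{n-1}$ be the inclusion of the closed set of all $\theta$ for which $\{i,j\}$ is convex in $P'_\theta$. It contains $O'\setminus O$ by Lemma~\ref{lem:squares}(2). If an open set $U$ meets $T$, then $\{i,j\}$ is convex in $P_U$ and in $P'_U$. We therefore have a square of sheaves
\[
\begin{tikzcd}
\sSt_P\arrow[r]\arrow[d] & \sSt_{P'}\arrow[d]\\
\iota_*\iota^*\sSt_Q\arrow[r] & \iota_*\iota^*\sSt_{Q'}.
\end{tikzcd}
\]
Its stalks on $O'\setminus O$ are Cartesian by Lemma~\ref{lem:squares}(2). At all other points both horizontal maps are equivalences. So the square is Cartesian.

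Take a point of $\St(P')$ with graded pieces $L_i,L_j$ at $i$ and $j$. By Lemma~\ref{lem:two}, the fiber of $\St(P)$ over it is a fiber of the map obtained by applying $\Omega^\infty$ to $\Gamma(T,\iota^*\cH_O)\to\Gamma(T,\iota^*\cH_{O'})$. The cofiber of $\cH_O\to\cH_{O'}$ is supported on $T$, so its sections over $T$ are its global sections. These form the cofiber of
\[
\Gamma_c(O,\cH)\to\Gamma_c(O',\cH).
\]
This map is an equivalence, since $\cH$ is constant on $O'$ and $O\subset O'$ is an open embedding of Euclidean spaces.
\end{proof}

\subsection{Isomonodromy}

To apply Lemma~\ref{lem:onepair}, we must change a Stokes order one pair at a time without losing transitivity. A strict triangle inequality makes this possible. In this subsection, a ball is a closed round ball of positive radius in $\RR^n$, and sums and differences of sets are Minkowski sums and differences.

\begin{definition}
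A \emph{ball system} on $I$ is a family of balls $K_{ij}$, for $i\neq j$, that do not contain $0$ and satisfy
\[
K_{ik}\subset\operatorname{int}(K_{ij}+K_{jk})\qquad\text{for all }j\notin\{i,k\}.
\]
Here $i=k$ is allowed, with $K_{ii}=\{0\}$. The associated Stokes order $P(K)$ is given by the open spherical caps
\[
O_{ij}=\{\theta:\langle\theta,v\rangle>0\text{ for all }v\in K_{ij}\}.
\]
\end{definition}

\begin{lemma}\label{lem:path}
Let $K^t$, for $t\in[0,1]$, be a continuous path of ball systems such that $P(K^t)\subset P(K^{t'})$ for $t\leq t'$. Then $P(K^0)\subset P(K^1)$ is acyclic.
\end{lemma}

\begin{proof}
Being a ball system is an open condition on the centers and radii. Hence, if $t\leq t'$ are both close to a given $t_0$, then every family that uses either $K^t_{ij}$ or $K^{t'}_{ij}$ for each pair is a ball system. We can thus pass from $P(K^t)$ to $P(K^{t'})$ one pair at a time. The claim follows from Lemma~\ref{lem:onepair} and the compactness of $[0,1]$.
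\end{proof}

For pairwise disjoint balls $B_I=(B_i)_{i\in I}$, the differences $K_{ij}=B_j-B_i$ form a ball system, because $B_j-B_j$ is a neighborhood of $0$. We denote its Stokes order by $P(B_I)$. Thus $i<j$ at $\theta$ if $B_i$ lies entirely below $B_j$ for the height function $\langle\theta,-\rangle$.

\begin{prop}\label{prop:iso}
Let $B_I$ and $B_J$ be two families of pairwise disjoint balls, and let $\pi:I\to J$ satisfy $B_i\subset B_{\pi(i)}$. Let $L$ be the Stokes order on $I$ that is lexicographic over $P(B_J)$ with fibers $P(B_{\pi^{-1}(a)})$. Then $L\subset P(B_I)$ is acyclic.
\end{prop}

\begin{proof}
For $a\in J$ and $0<\lambda\leq1$, let $B_a^\lambda$ be $B_a$ rescaled by $\lambda$ about its center. Let $L^\lambda$ be lexicographic over $P(B_J^\lambda)$, with the same fibers as $L$. For $0<t\leq1$ put
\[
M^\lambda_{ij}=\begin{cases}B^\lambda_{\pi(j)}-B^\lambda_{\pi(i)}&\text{if }\pi(i)\neq\pi(j),\\ \{0\}&\text{if }\pi(i)=\pi(j),\end{cases}
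\qquad
K^{\lambda,t}_{ij}=(1-t)M^\lambda_{ij}+t(B_j-B_i).
\]
If $\pi(i)\neq\pi(j)$, then $K^{\lambda,t}_{ij}$ lies in $M^1_{ij}$. Otherwise it is a positive multiple of $B_j-B_i$ and defines the same cap. In both cases it avoids $0$. Since $M^\lambda_{ik}\subset M^\lambda_{ij}+M^\lambda_{jk}$, the family $K^{\lambda,t}$ is a ball system. Let $P^{\lambda,t}$ be its Stokes order.

We have $K_{ij}^{\lambda,t}\to M_{ij}^\lambda$ as $t\to0$. For small $t$ this gives inclusions
\[
L=L^1\subset P^{1,t}\subset L^{1/2}\subset P^{1/4,t}.
\]
The inclusion $L^1\subset L^{1/2}$ is acyclic by Lemmas~\ref{lem:lex} and \ref{lem:path}. The inclusion $P^{1,t}\subset P^{1/4,t}$ is acyclic by Lemma~\ref{lem:path}. By the $2$-out-of-$6$ property, $L\subset P^{1,t}$ is acyclic. Finally, $P^{1,t}$ increases with $t$, because $B_j-B_i\subset M^1_{ij}$ when $\pi(i)\neq\pi(j)$. So $P^{1,t}\subset P^{1,1}=P(B_I)$ is acyclic by Lemma~\ref{lem:path}.
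\end{proof}

\section{Higher Hall Algebras}\label{sect:hall}

In this section we prove Theorem~\ref{thm:A}. We attach a space of self-dual Stokes data to every chain of nested discs. Lemma~\ref{lem:lex} and Proposition~\ref{prop:iso} together play the role of the $2$-Segal condition.

\subsection{Preliminaries}

Let $\cX$ be an $\infty$-category with finite limits. Let $\Fam(\cX)$ be the $\infty$-category of finite families in $\cX$, where a morphism $(Y_j)_{j\in J}\to(X_i)_{i\in I}$ consists of a pointed map $\alpha:I_+\to J_+$ and of morphisms $Y_{\alpha(i)}\to X_i$ for all $i$ with $\alpha(i)\in J$. The symmetric monoidal $\infty$-category $\Span(\cX)^\otimes$ is the $\infty$-category of spans in $\Fam(\cX)$ whose forward leg lies over a bijection \cite[Sect.~2]{HM}.

Let $\cO$ be a colored operad in sets, with category of operators $\cO^\otimes$. We write a simplex of $\cO^\otimes$ as $\sigma=(I_0\to\dots\to I_m)$ and suppress the colors. A map in $\Delta$ is \emph{active} if it preserves endpoints.

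\begin{lemma}\label{lem:chains}
Let $F:(\Delta_{/\cO^\otimes})^\op\to\Fam(\cX)$ be a functor such that $F(\sigma)$ is indexed by $I_m$ and, for $\lambda:[m']\to[m]$, the map $F(\sigma)\to F(\sigma\lambda)$ lies over $I_{\lambda(m')}\to I_m$. Assume the following.
\begin{itemize}
\item[(a)] $F$ inverts active maps.
\item[(b)] For $0\leq l\leq m$ and $j\in I_m$, with $a$ ranging over the elements of $I_l$ above $j$, we have
\[
F(\sigma)_j\simeq F(\sigma|_{[l,m]})_j\times_{\prod_aF(\sigma|_{\{l\}})_a}\prod_aF(\sigma|_{[0,l]})_a.
\]
\item[(c)] For an inert edge $\sigma$, all components of the two maps $F(\sigma)\to F(\sigma|_{\{l\}})$ are equivalences.
\end{itemize}
Then $F$ determines an $\cO$-algebra in $\Span(\cX)$ that sends an edge $\sigma$ to the span with tip $F(\sigma)$. This is compatible with equivalences of functors $F$ and with restriction along maps of operads.
\end{lemma}

The proof is in Appendix~\ref{app:chains}. As an example, let $\cO$ be the associative operad and $X_\bullet$ a $2$-Segal object. Put $F(\sigma)_j=X_k$, where the $k$ consecutive edges correspond to the linearly ordered set of elements of $I_0$ above $j$. This yields the associative algebra of $X_\bullet$, with operations $X_1^k\leftarrow X_k\to X_1$; compare \cite{Pen,Ste}.

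Let $\mathsf D_n$ be the operad whose colors are the open round discs in $\RR^n$ of radius greater than $1$. It has one operation $(U_i)\to U$ if the $U_i$ are pairwise disjoint subsets of $U$, and none otherwise. Rescaling $U$ to the unit disc defines a map $\mathsf D_n\to\EE_n$. We use the following theorem of Calaque and Carmona.

\begin{theorem}[{\cite[Thm.~2.3]{CC}}]\label{thm:CC}
In every symmetric monoidal $\infty$-category, restriction identifies $\EE_n$-algebras with those $\mathsf D_n$-algebras that invert all unary operations.
\end{theorem}

The \emph{core} of a disc of radius $r>1$ is the concentric closed ball of radius $r-1$. Passing to cores preserves inclusions and disjointness.

\subsection{The $\EE_n$-Algebra}

Let $\Dual_n$ be the $\infty$-category of exact $\infty$-categories with $n$-duality and put $\cX=\Fun(\Dual_n,\cS)$. We construct an algebra in $\Span(\cX)$. This is the meaning of naturality in Theorem~\ref{thm:A}.

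\begin{construction}
A Stokes order is \emph{symmetric} if $O_{ji}=-O_{ij}$. The orders $P(B_I)$ are symmetric, and so are lexicographic orders built from symmetric ones.

Let $\cA\in\Dual_n$ and let $\cC$ be its pointwise stable hull. By the universal property of the hull, $\cC$ is again an equivariant local system. For symmetric $P$ we have $P_{-U}=P_U^\op$, so $U\mapsto(\cC(U),P_U)$ is equivariant. By Construction~\ref{constr:fil}, $\sSt_P$ is then an equivariant sheaf. We define
\[
X(P)\subset\St(P)^{h\Ct}
\]
as the union of the components on which all graded pieces take values in $\cA$. Since $\cA$ is extension closed, this is functorial in $P$. It is also functorial in $\cA$, so $X(P)\in\cX$. We have $X(\ast)=\Herm_n$. The functor $X$ satisfies Lemma~\ref{lem:lex} and inverts acyclic inclusions of symmetric orders.
\end{construction}

\begin{construction}\label{constr:chain}
Let $\sigma=(I_0\to\dots\to I_m)$ be a simplex of $\mathsf D_n^\otimes$ and let $j\in I_m$. We define a symmetric Stokes order $P_{\sigma,j}$ on the set of elements of $I_0$ above $j$. Given two such elements $i\neq i'$, consider the last level at which their images differ. Declare $i<i'$ at $\theta$ if, at that level, the core of the image of $i$ lies below the core of the image of $i'$. For every $l$, the order $P_{\sigma,j}$ is lexicographic over $P_{\sigma|_{[l,m]},j}$ with fibers $P_{\sigma|_{[0,l]},a}$.

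Let $\lambda:[m']\to[m]$ and let $j'\in I_{\lambda(m')}$ lie above $j$. The elements above $j'$ form a convex subset of $P_{\sigma,j}$. Sending them to their images in $I_{\lambda(0)}$ defines a morphism
\[
P_{\sigma,j}\rightharpoonup P_{\sigma\lambda,j'}.
\]
It is monotone because omitting levels replaces the two balls under comparison by balls contained in them. These morphisms are strictly compatible with composition.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
We apply Lemma~\ref{lem:chains} to $F(\sigma)=(X(P_{\sigma,j}))_{j\in I_m}$. Condition (b) is Lemma~\ref{lem:lex}.

For (a), by the $2$-out-of-$3$ property it suffices to show that $P_{\sigma,j}\subset P_{\bar\sigma,j}$ is acyclic, where $\bar\sigma$ is the edge $I_0\to I_m$. This is trivial for $m\leq1$. For $m\geq2$, Lemma~\ref{lem:lex} and induction show that the inclusion of $P_{\sigma,j}$ into the order of the chain $I_0\to I_{m-1}\to I_m$ is acyclic. The inclusion of the latter into $P_{\bar\sigma,j}$ is acyclic by Proposition~\ref{prop:iso}.

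For inert edges and for unary operations, all the orders involved have one element, and the maps between them are identities. This proves (c), and it shows that the resulting $\mathsf D_n$-algebra inverts unary operations. We conclude by Theorem~\ref{thm:CC}.
\end{proof}

\subsection{The Underlying 2-Segal Space}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The underlying associative algebra is obtained by restricting to discs centered on the first axis $\RR e$. Let $H^\pm$ be the open hemispheres around $\pm e$. For a linearly ordered set $I$, let $\Lambda_I$ be the symmetric Stokes order with $O_{ij}=H^+$ and $O_{ji}=H^-$ for $i<j$.

For balls centered on the axis, ordered from left to right, we have $P(B_I)\subset\Lambda_I$. Enlarge the caps to hemispheres one at a time, in order of decreasing distance between the centers. Transitivity is preserved, since for $i<j<k$ the cap $O_{ik}$ is enlarged before $O_{ij}$ and $O_{jk}$, and likewise in $H^-$. So the inclusion is acyclic by Lemma~\ref{lem:onepair}. Together with condition (a), this shows that the restriction of $F$ is equivalent to the functor that defines the associative algebra of the simplicial space $[k]\mapsto X(\Lambda_k)$. Here $\Lambda_k=\Lambda_{\{1<\dots<k\}}$.

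It remains to compute this simplicial space. For a stable $\cC$, the simplicial space $[k]\mapsto\cC\fil{1<\dots<k}^\simeq$ is $S_\bullet(\cC)$. The identification sends $E\fil p$ to the diagram whose entry at $(a,b)$ is $E$ if $a<p\leq b$ and zero otherwise. The discrete orders give $N_\bullet(\cC^\simeq)$ in the same way.

The sheaf $\sSt_{\Lambda_k}$ is locally constant on $H^+$, on $H^-$ and on the equator $S^{n-2}$. Let $\cB=\lim_{S^{n-2}}\cA$, which inherits a duality. Gluing along the two sides of a collar of the equator shows that the space of Stokes data with graded pieces in $\cA$ is
\[
S_k(\cA_e)\times_{S_k(\cB)}N_k(\cB^\simeq)\times_{S_k(\cB)^{\mathrm{rev}}}S_k(\cA_{-e})^{\mathrm{rev}},
\]
where $\mathrm{rev}$ indicates the reversed order. The involution exchanges the two outer parts and acts on the middle term by the duality of $\cB$. Its homotopy fixed points are therefore $G_k(\varphi)$, naturally in $[k]$. For $n=1$ the equator is empty, so $\cB=0$ and $G_\bullet(\varphi)=S_\bullet(\cA_e)$.
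\end{proof}

\subsection{Examples and Sharpness}

\begin{example}
Let $n=2$ and let $\cA$ be the category of finite dimensional vector spaces over a field. A self-dual object is a space $V$ with a nondegenerate bilinear form $\chi$. A $2$-simplex is a pair $(V,\chi)$ with a subspace $W$ on which $\chi$ is nondegenerate, and the product is the span
\[
(W,W^\perp)\longleftarrow(V,W)\longrightarrow V.
\]
A Stokes datum for two balls has a subspace over each of the arcs $O_{12}$ and $O_{21}$. Self-duality makes these orthogonal, and a half turn exchanges the arcs. So the braiding replaces $W$ by one of its two orthogonal complements.
\end{example}

\begin{example}\label{ex:hyp}
For any exact $\cA$ we have $\Herm_n(\Hyp(\cA))\simeq\Map(S^{n-1},\cA^\simeq)$, and $X(P)$ consists of Stokes data in $\cA$ with no self-duality. For $n=2$ the objects are pairs $(E,g)$ with $g$ an automorphism of $E$. If $\cA$ is an ordinary category, a $2$-simplex is a decomposition $E=E_1\oplus E_2$ together with a Gauss decomposition
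\[
g=\begin{pmatrix}1&0\\ y&1\end{pmatrix}\begin{pmatrix}g_1&0\\0&g_2\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}.
\]
It exhibits $(E,g)$ as a product of $(E_1,g_1)$ and $(E_2,g_2)$.
\end{example}

\begin{cor}\label{cor:lin}
Let $\mathcal V$ be a presentably symmetric monoidal $\infty$-category and $\cA\in\Dual_n$. Convolution along $G_\bullet(\varphi)$ makes $\Fun(\Herm_n(\cA),\mathcal V)$ an $\EE_n$-monoidal $\infty$-category. Moreover, for every presheaf with values in $\Dual_n$, the prestack of self-dual objects is an $\EE_n$-algebra in spans of prestacks.
\end{cor}

\begin{proof}
Restriction and left Kan extension make $X\mapsto\Fun(X,\mathcal V)$ a lax symmetric monoidal functor on $\Span(\cS)$; see \cite[Sect.~3]{HM}. For the second claim, precomposition with the presheaf is a limit preserving functor from $\cX$ to prestacks.
\end{proof}

In particular, both examples give braided monoidal categories of local systems of vector spaces.

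\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
We take $\Hyp(\mathsf{Perf}(\QQ))$, as in Example~\ref{ex:hyp}. We first choose a local system $\mathcal L$ of perfect complexes on $S^{n-1}$ such that the fibration $\Omega^\infty\Sigma^N\mathcal L\to S^{n-1}$ is nontrivial for all large $N$. For $n=1$, take the stalks $\QQ$ and $0$. For $n\geq2$, take the fiber of the orientation class $\omega:\QQ\to\Sigma^{n-1}\QQ$. The total space is then the fiber of the map $S^{n-1}\times K(\QQ,N)\to K(\QQ,N+n-1)$ that classifies $\omega\cdot\iota$, where $\iota$ is the fundamental class. In it, $\iota$ is nonzero on the fibers while $\omega\cdot\iota=0$. The K\"unneth formula excludes this for a trivial fibration.

Fix a disc $U$ of radius $3$, and let $\Pi$ be the poset of binary operations $(U_1,U_2)\to U$ of $\mathsf D_n$, ordered by inclusion. Send such an operation to the fiber of its span over $L_1=\Sigma^N\mathcal L$ and $L_2=\QQ$. The resulting functor $\Pi^\op\to\cS$ is pulled back from a local system on $\EE_n(2)$. The map $\EE_n(2)\to\EE_{n+1}(2)$ is null-homotopic. So if the algebra extended to $\EE_{n+1}$, this functor would be equivalent to a constant one.

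For large $N$, the second summand in Lemma~\ref{lem:two} has contractible $\Omega^\infty$. By Poincar\'e duality on the oriented caps, our functor is therefore
\[
(U_1,U_2)\longmapsto\Omega^\infty\Gamma_c(O_{12},\Sigma^{N+1}\mathcal L)\simeq\Omega^\infty\Sigma^{N+2-n}\colim_{O_{12}}\mathcal L.
\]
It is the pullback of the nontrivial fibration $\Omega^\infty\Sigma^{N+2-n}\mathcal L$ along
\[
|\Pi|\simeq\colim_{\Pi^\op}O_{12}\to S^{n-1}.
\]
It suffices to show that this map is an equivalence.

We use the Seifert--van Kampen theorem \cite[Thm.~A.3.1]{HA}: a space is the homotopy colimit of a diagram of open subsets if, for each point, the indices of the subsets containing it span a weakly contractible category. We thus need the subposet $\Pi_\theta$ of operations with $\theta\in O_{12}$ to be weakly contractible. Let $W$ be the space of pairs $(y_1,y_2)$ of centers of disjoint closed unit balls in $U$ with $\langle\theta,y_2-y_1\rangle>0$. Moving the midpoint to the center of $U$ retracts $W$ onto half of a spherical shell, so $W$ is contractible. It is covered by the products of the interiors of the two cores, indexed by $\Pi_\theta$. The members containing a given point form a cofiltered poset. The same theorem gives $|\Pi_\theta|\simeq W$.
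\end{proof}

\section{K-Theory of the Gram--Schmidt Construction}\label{sect:K}

Our goal in this section is to prove Theorem~\ref{thm:B}. For an exact functor $\varphi:\cA\to\cB$, let
\[
Y_\bullet(\varphi)=S_\bullet(\cA)\times_{S_\bullet(\cB)}N_\bullet(\cB^\simeq)
\]
be the $2$-Segal space of flags in $\cA$ with a splitting over $\cB$. We first prove an additivity theorem for $G_\bullet$ and $Y_\bullet$. We then compare $G_\bullet$ with $Y_\bullet$ by descent, and finally $Y_\bullet$ with $S_\bullet$.

A \emph{morphism} $\varphi\to\varphi'$ consists of exact functors $\alpha:\cA\to\cA'$ and $\beta:\cB\to\cB'$ and an equivalence $\gamma:\varphi'\alpha\simeq\beta\varphi$. When we work with $G_\bullet$, the functor $\beta$ is duality preserving. Orthogonal and direct sums make the connected spaces $|G_\bullet(\varphi)|$ and $|Y_\bullet(\varphi)|$ into $\EE_\infty$-groups, and we regard them as spectra.

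\subsection{Additivity for 2-Segal Spaces}

We call a $2$-Segal space \emph{reduced} if $X_0\simeq\ast$ and the degenerate edge $0$ is a contractible component of $X_1$. Every $2$-Segal space is unital \cite{FGKPW}. In the reduced case this means that the triangles whose first edge is $0$, and those whose last edge is $0$, are exactly the corresponding degenerate ones.

\begin{prop}\label{prop:add}
Let $(s,q):X\to X'\times X''$ be a map of reduced $2$-Segal spaces. Let $\cT,\cF\subset X_1$ consist of the edges with $q=0$ and with $s=0$, respectively. Suppose that the following maps are equivalences:
\begin{itemize}
\item[(1)] $s:\cT\to X'_1$ and $q:\fib(s)\to X''$;
\item[(2)] $d_1:\{\tau\in X_2:d_2\tau\in\cT,\ d_0\tau\in\cF\}\to X_1$;
\item[(3)] $(d_2,s):\{\tau\in X_2:d_0\tau\in\cT\}\to X_1\times_{X'_1}X'_2$, where $X_2'\to X_1'$ is $d_2$.
\end{itemize}
Then $|X|\to|X'|\times|X''|$ is an equivalence.
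\end{prop}

\begin{proof}
Since $X'$ is the colimit of its simplices, it suffices to show for each $\Delta^m\to X'$ that $q:Z\to X''$ is an equivalence on realizations, where $Z=X\times_{X'}\Delta^m$. Let $Z'\subset Z$ be the fiber over the last vertex. By (1), $q$ restricts to an equivalence on $Z'$. So it suffices to deform the identity of $|Z|$ into $|Z'|$.

Let $H_k\subset\Map(\Delta^k\times\Delta^1,Z)$ consist of the prisms whose vertices $(i,1)$ lie over $m$ and whose edges $(i,0)\to(i,1)$ lie in $\cT$. We claim that restriction to $\Delta^k\times\{0\}$ is an equivalence $H_k\to Z_k$. Then $Z\times\Delta^1\simeq H\times\Delta^1\to Z$ is the required homotopy.

The prism is built from its bottom face by attaching the simplices
\[
\tau_i=\big((0,0),\dots,(i,0),(i,1),\dots,(k,1)\big),\qquad i=k,k-1,\dots,0.
\]
Their images in $\Delta^m$ are prescribed. We show that there is a contractible space of choices at each step.

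For $\tau_k$, we need the map
\[
\{\tau\in X_{k+1}:\text{the last edge of }\tau\text{ lies in }\cT\}\to X_k\times_{X'_k}X'_{k+1}
\]
to be an equivalence. For $k=0$ this is (1). For $k\geq1$ it is a base change of (3), by the $2$-Segal conditions for the diagonal from $0$ to $k$.

For $i<k$, the simplex $\tau_i$ is attached along the face that omits $(i,1)$. As $Z$ is $2$-Segal, choosing $\tau_i$ amounts to choosing the triangle $(i,0),(i,1),(i+1,1)$ with given long edge. Its first edge must lie in $\cT$. Its image in $X'$ must be the degenerate triangle with last edge $0$, which by unitality just means that its last edge lies in $\cF$. By (2), the space of such triangles is contractible.
\end{proof}

For $\varphi:\cA\to\cB$, let
\[
\widetilde\varphi:\widetilde\cA=\bS_2\cA\times_{\bS_2\cB}(\cB\times\cB)\to\cB\times\cB
\]
be the projection from exact sequences with a splitting over $\cB$. The three terms of the sequence define morphisms $s,t,q:\widetilde\varphi\to\varphi$, where $t$ covers the orthogonal sum. An \emph{admissible sequence} $f'\to f\to f''$ of morphisms into $\varphi$ is the composite of a morphism into $\widetilde\varphi$ with $s,t,q$. In words, it is an exact sequence of functors into $\cA$ that covers an orthogonal decomposition of functors into $\cB$. For $Y_\bullet$ we use direct sums in place of orthogonal sums.

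\begin{cor}\label{cor:add}
For an admissible sequence, we have $f\simeq f'+f''$ on $|G_\bullet|$, respectively on $|Y_\bullet|$.
\end{cor}

\begin{proof}
The map $(s,q)$ has a section given by the sum, so it suffices to show that $(s,q)$ is an equivalence on realizations. The conditions of Proposition~\ref{prop:add} are stable under pullbacks. By unitality they hold when $X=X'\times X''$. In view of \eqref{eq:G}, it remains to check them for $S_\bullet(\widetilde\cA)\to S_\bullet(\cA)\times S_\bullet(\cA)$.

Condition (1) is clear. The functor $s:\widetilde\cA\to\cA$ has a fully faithful left adjoint $\ell$ with image $\cT$. A subobject of $x$ that lies in $\cT$ and has quotient in $\cF$ must be the counit $\ell s(x)\to x$, which proves (2). An inflation $x\rightarrowtail x'$ has cokernel in $\cT$ exactly when it is the pushout of $\ell s(x)\rightarrowtail\ell s(x')$ along the counit, which proves (3).
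\end{proof}

For $\cB=0$ this is Waldhausen's additivity theorem.

\subsection{Excision}

\begin{prop}\label{prop:exc}
Let $\cB$ be an exact $\infty$-category with duality, and let $\varphi:\cA\to\cB$ be exact and essentially surjective. Let $u$ forget the forms. Then the square of spectra
\[
\begin{tikzcd}
{|G_\bullet(\varphi)|}\arrow[r,"u"]\arrow[d,"\varphi_*"'] & {|Y_\bullet(\varphi)|}\arrow[d,"\varphi_*"]\\
{|G_\bullet(\id_\cB)|}\arrow[r,"u"] & {|Y_\bullet(\id_\cB)|}
\end{tikzcd}
\]
is Cartesian.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to the case that $\varphi$ has a section.} There are canonical duality preserving functors
\[
\eta:\cB\to\Hyp(\cB),\ N\mapsto(N,DN),\qquad\varepsilon:\Hyp(\cB)\to\cB,\ (N,M)\mapsto N\oplus DM.
\]
Let $\cB_0=\cB\times_{\Hyp(\cB)}\Hyp(\cA)$, formed along $\eta$ in exact $\infty$-categories with duality. We have $\Herm(\cB_0)\simeq\Herm(\cB)\times_{\cB^\simeq}\cA^\simeq$. Since $\varphi$ is essentially surjective, the maps $\Herm(\cB_0)\to\Herm(\cB)$ and $\cB_0^\simeq\to\cB^\simeq$ are surjective on $\pi_0$.

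Let $\cB_\bullet$ be the \v Cech nerve of $\cB_0\to\cB$, and let $\varphi_r:\cA\times_\cB\cB_r\to\cB_r$ be the projection. It has an exact section, because $\cB_r\to\cB$ factors through $\cA$. For fixed $k$, the simplicial space
\[
[r]\mapsto G_k(\varphi_r)\simeq S_k(\cA)\times_{S_k(\cB)}\Herm(\cB_r)^k
\]
is the \v Cech nerve of a surjection onto $G_k(\varphi)$. The analogous statement holds for the other three corners. Hence the square for $\varphi$ is the realization of the squares for the $\varphi_r$. Colimits of Cartesian squares of spectra are Cartesian. So we may assume that there is an exact functor $\sigma:\cB\to\cA$ with $\varphi\sigma\simeq\id$.

\emph{Step 2: a candidate for the inverse.} The vertical maps are now split surjections. We show that $u$ induces an isomorphism between their kernels on homotopy groups. Call a map \emph{negligible} if it factors through $\varphi_*$. Such a map vanishes on these kernels.

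We have $Y_\bullet(\varphi)\simeq G_\bullet(\varphi\times\id:\cA\times\cB^\op\to\Hyp(\cB))$. In these terms, $u$ is induced by $E\mapsto(E,D\varphi E)$ and $\eta$. Let
\[
h:Y_\bullet(\varphi)\to G_\bullet(\varphi)
\]
be induced by $(E,M)\mapsto E\oplus\sigma DM$ and $\varepsilon$. It covers the corresponding map for $\id_\cB$, so it preserves the kernels. The composite $uh$ is the sum of the identity and the map induced by $(E,M)\mapsto(\sigma DM,D\varphi E)$, which is negligible.

\emph{Step 3: the other composite.} Write $N=\varphi E$. The composite $hu$ is induced by $E\mapsto E\oplus\sigma N$ and by $\varepsilon\eta$, which is the functor $N\mapsto N\oplus N$ with the hyperbolic form. Define a morphism $f=(\alpha,\beta,\gamma):\varphi\to\varphi$ by
\[
\alpha(E)=\sigma N\oplus E\oplus\sigma N,\qquad\beta=\id\perp\varepsilon\eta,\qquad\gamma(x,y,z)=(x+y,y,z).
\]
Here $\varphi\alpha(E)$ and $\beta(N)$ are both $N^{\oplus3}$, and the Gram matrix of $\beta$ is
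\[
\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\]
We place $f$ in two admissible sequences.

First, $\gamma$ carries the first summand of $\varphi\alpha$ identically onto the orthogonal summand $\id$ of $\beta$, and it induces the identity on the quotients. By Corollary~\ref{cor:add},
\[
f\simeq(\sigma\varphi,\id)+hu.
\]
The first term is negligible.

Second, $\gamma$ carries the middle summand onto the span of the vector $(1,1,0)$. This vector is orthogonal to $(0,1,0)$ and $(-1,0,1)$, and the three vectors form a basis of $\mathbb Z^3$. Duality preserving functors are the objects with a nondegenerate form in the $\infty$-category of exact functors $\cB\to\cB$. There, as in any additive $\infty$-category with duality, a form on a direct sum consists of a form on each summand and a pairing between the two. We thus obtain a decomposition $\beta\simeq\beta'\perp\beta''$. The form on $\beta'$ is the sum of the form on $\id$ and the restriction of the hyperbolic form to its first summand, which is zero. Hence $\beta'\simeq\id$ as a duality preserving functor, and Corollary~\ref{cor:add} gives
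\[
f\simeq\id+f''.
\]
The morphism $f''$ consists of the functor $E\mapsto\sigma N\oplus\sigma N$, the functor $\beta''$, and an equivalence given by an integer matrix. All of these depend only on $N$, so $f''$ is negligible.

Comparing the two formulas shows that $hu$ is the identity on the kernel of $\varphi_*$.
\end{proof}

\subsection{Forgetting the Splittings}

Let $H:\cA^\op\times\cA\to\mathsf{Sp}$ be additive in each variable. We write $\cE(H)$ for the $\infty$-category of triples $(Q,R,\xi)$ with $Q,R\in\cA$ and $\xi\in\Omega^\infty H(R,Q)$, that is, for the total category of the bifibration classified by $\Omega^\infty H$. If $H$ is the restriction of a biexact functor on the stable hull, then $\cE(H)$ is an exact $\infty$-category whose exact sequences are detected on $Q$ and $R$. For example, $\cE(\Sigma\hom)\simeq\bS_2\cA$. The following lemma is proved in Appendix~\ref{app:quillen}.

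\begin{lemma}\label{lem:quillen}
If $\pi_0H=0$, then $\cE(H)^\simeq\to\cA^\simeq\times\cA^\simeq$ is an equivalence after group completion.
\end{lemma}

\begin{prop}\label{prop:Y}
If $\cB$ is split, then $|Y_\bullet(\varphi)|\to|S_\bullet(\cA)|$ is an equivalence for every exact functor $\varphi:\cA\to\cB$.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{eq:fulladd}
(s,q):|Y_\bullet(\bS_2\varphi)|\to|Y_\bullet(\varphi)|\times|Y_\bullet(\varphi)|
\end{equation}
is an equivalence. Put $H_0(R,Q)=\Sigma\hom(R,Q)$ and $H_{-1}(R,Q)=\Sigma\hom(\varphi R,\varphi Q)$, and let $H_\bullet$ be the \v Cech nerve of $H_0\to H_{-1}$. For $r\geq-1$ we have an exact functor $\psi_r:\cE(H_r)\to\bS_2\cB$, and $\psi_0=\bS_2\varphi$.

Since $\cE(H_{-1})\simeq(\cA\times\cA)\times_{\cB\times\cB}\bS_2\cB$, a point of $Y_k(\psi_{-1})$ consists of two points of $Y_k(\varphi)$, with graded pieces $N'_j$ and $N''_j$ in $\cB$, and of an extension of $N''_j$ by $N'_j$ for each $j$. The space of these extensions is connected, because $\cB$ is split. We apply Lemma~\ref{lem:quillen} to the additive $\infty$-category
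\[
\cY_k=\bS_k\cA\times_{\bS_k\cB}\cB^k
\]
and to the functor $\bigoplus_j\Sigma\hom(N_j'',N_j')$. It shows that $Y_k(\psi_{-1})\to Y_k(\varphi)^2$ is an equivalence after group completion. The realizations are connected, so they are unchanged by levelwise group completion. Therefore $|Y_\bullet(\psi_{-1})|\simeq|Y_\bullet(\varphi)|^2$.

The same description shows that direct sums meet every component of $Y_k(\psi_{-1})$. So $Y_k(\psi_0)\to Y_k(\psi_{-1})$ is surjective on $\pi_0$. Its \v Cech nerve is $Y_k(\psi_\bullet)$, and hence
\[
|Y_\bullet(\psi_{-1})|\simeq\colim_{[r]\in\Delta^\op}|Y_\bullet(\psi_r)|.
\]
To prove \eqref{eq:fulladd}, it remains to show that the diagonal $\psi_0\to\psi_r$ induces an equivalence for each $r\geq0$.

The diagonal and the first projection split $H_r$ as $H_0\oplus H'$, and the map to $H_{-1}$ factors through the projection to $H_0$. Accordingly, write objects of $\cE(H_r)$ as $x=(Q,R;e;\delta)$. Consider the endomorphisms of $\psi_r$ given by
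\begin{align*}
a(x)&=(Q,0;0;0), & f_1(x)&=(Q\oplus Q,R;(e,0);(\delta,\delta)),\\
p(x)&=(Q,R;e;0), & f_2(x)&=(Q\oplus Q,R;(e,0);(0,\delta)).
\end{align*}
The shear $(v,w)\mapsto(v-w,w)$ of $Q\oplus Q$ is an equivalence $f_1\simeq f_2$. The inclusion of the second copy of $Q$ gives exact sequences $a\to f_1\to\id$ and $a\to f_2\to p$. Both are admissible, since $\delta$ is forgotten in $\bS_2\cB$. By Corollary~\ref{cor:add} we have $a+\id\simeq a+p$, and so $\id\simeq p$. Thus the projection is inverse to the diagonal.

\emph{Step 2.} By \eqref{eq:fulladd}, the functor $|Y_\bullet|$ is additive for all exact sequences of morphisms into a functor with split target. The target $\bS_m\cB$ of $\bS_m\varphi$ is split: its objects are sums of flags $N\fil j$, and these are projective. The identity of $\bS_m\varphi$ is filtered by the truncations of a flag. Additivity therefore gives $|Y_\bullet(\bS_m\varphi)|\simeq|Y_\bullet(\varphi)|^m$. So these spaces form the bar construction of a grouplike monoid. Since $Y_k(\bS_m\varphi)\simeq S_m(\cY_k)$, we obtain
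\[
|Y_\bullet(\varphi)|\simeq\Omega\,\colim_{[k]\in\Delta^\op}|S_\bullet(\cY_k)|,
\]
naturally in $\varphi$. Now compare $\varphi$ with the functor $\cA\to0$, for which $Y_\bullet=S_\bullet(\cA)$. It suffices that $\cY_k\to\bS_k\cA$ is an equivalence on K-theory. By Waldhausen's additivity theorem, applied again to truncations of flags, the graded pieces identify both K-theories with $K(\cA)^k$.
\end{proof}

\subsection{Proofs of the Main Results on K-Theory}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:Y} identifies the right column in Proposition~\ref{prop:exc} with $|S_\bullet(\cA)|\to|S_\bullet(\cB)|$. The lower left corner is $|N_\bullet(\Herm(\cB))|$. Take loop spaces.
\end{proof}

Proposition~\ref{prop:Y} for $\id_\cB$ also recovers the fact that $K(\cB)\simeq(\cB^\simeq)^\gp$ for split $\cB$. We use this below.

\begin{proof}[Proof of Corollary~\ref{cor:milnor}]
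Let $\mathsf F(R)$ be the split exact category of finitely generated free modules. Extension of scalars is an essentially surjective functor
\[
\varphi:\mathsf F(R)\times\mathsf F(R')^\op\to\Hyp(\mathsf F(T)).
\]
A pair of opposite flags is the same as a direct sum decomposition, so $X_\bullet\simeq G_\bullet(\varphi)$. The map $\GW(\Hyp(\mathsf F(T)))\to K(\Hyp(\mathsf F(T)))$ is the diagonal of $K^f(T)$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
The functor $\varphi$ of Theorem~\ref{thm:A}(2) is the constant functor $\cA\to\Fun(S^{n-2},\cA)$. The flags in its target that occur in \eqref{eq:G} are split and have graded pieces in $\cA_n$. Such flags form a union of components, equivalent to $S_k(\cA_n)$. So we may replace the target by $\cA_n$, and Theorem~\ref{thm:B} gives the formula.

For $n=1$ we have $\cA_1=0$. If the mapping spaces are $d$-truncated and $n\geq d+3$, then $S^{n-2}$ is $d$-connected. Hence $\cA\to\cA_n$ is a duality preserving equivalence.

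For $n=2$, the subcategory $\cA_2\subset\cA\times\cA$ consists of the pairs of equivalent objects. The space $\Herm(\cA_2)$ is the union $M\subset\cA^\simeq$ of the components of objects $E$ that are equivalent to $DE$. Both submonoids are cofinal, so their group completions are unions of components of $K(\cA)^2$ and $K(\cA)$. The pullback of the diagonal and of $(1,D):K(\cA)\to K(\cA)^2$ is $\fib(1-D)$. Hence $K^{(2)}(\cA)$ is the part of $\fib(1-D)$ that lies over $\pi_0M^\gp\subset K_0(\cA)$.

It remains to see that $\pi_0M^\gp$ contains every $D$-invariant class. Any class can be written as $[E]-[F]=[E']-[F\oplus DF]$ with $E'=E\oplus DF$. If it is invariant, then $E'\oplus L\simeq DE'\oplus L$ for some $L$. So $E'\oplus L\oplus DL$ lies in $M$, as do $L\oplus DL$ and $F\oplus DF$.
\end{proof}

\begin{example}
Let $\cA$ be split. For $\Hyp(\cA)$, the fiber of $1-D$ is the free loop space of $K(\cA)$. So the braided algebra of automorphisms and Gauss decompositions from Example~\ref{ex:hyp} has K-theory $K(\cA)\times\Omega K(\cA)$. On $\pi_0$ this presents $K_0(\cA)\oplus K_1(\cA)$, with the pairs $(E,g)$ as generators and the Gauss decompositions as the only relations.
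\end{example}

\appendix
\section{Auxiliary Statements}\label{sect:aux}

\subsection{Proof of Lemma~\ref{lem:squares}}\label{app:squares}

In case (2), if $i<k<j$ held in $P'$, then both relations would hold in $P$, and so would $i<j$. This proves the convexity claim.

In either case, let $\Phi$ be the functor from $\cC\fil P$ to the pullback. Mapping spectra in a pullback are pullbacks of mapping spectra. So for each object $Y$ of the pullback we have $\hom(\Phi(E\fil p),Y)\simeq\hom(E,r_pY)$, where $r_pY$ is given as follows.
\begin{itemize}
\item[(1)] Let $Y$ have components $F\in\cC\fil Q$ and $F_q\in\cC\fil{P_q}$. Then $r_pY=F(q)\times_{\gr_qF}F_q(p)$ for $p\in P_q$.
\item[(2)] Let $Y$ have component $F\in\cC\fil{P'}$, with image $\bar F\in\cC\fil{i<j}$. Then $r_pY=F(p)\times_{\bar F(p)}\gr_pF$ for $p\in\{i,j\}$, and $r_pY=F(p)$ otherwise.
\end{itemize}
For $Y=\Phi(E'\fil{p'})$, these formulas give $E'$ if $p'\leq p$ in $P$, and zero otherwise. Hence $\Phi$ is fully faithful on generators, and therefore fully faithful. The $r_p$ assemble to a right adjoint of $\Phi$. It remains to show that $Y=0$ if all $r_pY$ vanish.

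In case (1), suppose inductively that $\gr_{q'}F=0$ for all $q'<q$. Then $F(q)\simeq\gr_qF$, so $F_q(p)\simeq r_pY=0$ for all $p\in P_q$. Thus $F_q=0$, and its total object $\gr_qF$ vanishes.

In case (2), suppose inductively that $\gr_{p'}F=0$ for all $p'<p$ in $P'$. Then every term in the formula for $r_pY$ is $\gr_pF$, so $\gr_pF=0$. Thus $F=0$, and hence $Y=0$.\qed

\subsection{Proof of Lemma~\ref{lem:chains}}\label{app:chains}

Let $\mathsf{Int}[m]$ be the poset of nonempty intervals in $[m]$. An $m$-simplex of $\Span(\cX)^\otimes$ is a functor $\mathsf{Int}[m]^\op\to\Fam(\cX)$ with two properties. The maps that keep the right endpoint fixed lie over bijections, and for $a\leq l\leq b$ the square formed by $[a,b]$, $[a,l]$, $[l,b]$ and $[l,l]$ is Cartesian.

The functor $\Delta_{/[m]}\to\mathsf{Int}[m]$ that sends $\lambda:[k]\to[m]$ to $[\lambda(0),\lambda(k)]$ is natural in $[m]$. It is left adjoint to the fully faithful inclusion of the intervals, and the unit maps are active. It is therefore a localization. This identifies the space of $m$-simplices of $\Span(\cX)^\otimes$, naturally in $[m]$, with a union of components of $\Map((\Delta_{/[m]})^\op,\Fam(\cX))$.

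For an $m$-simplex $\sigma$ of $\cO^\otimes$, restrict $F$ along $\sigma_*:\Delta_{/[m]}\to\Delta_{/\cO^\otimes}$. By (a) and (b), the result lies in these components. We obtain a map of simplicial spaces, and hence a functor $\cO^\otimes\to\Span(\cX)^\otimes$ over the category of finite pointed sets. By (c), it preserves inert morphisms. The construction is natural in $F$ and $\cO$.\qed

\subsection{Proof of Lemma~\ref{lem:quillen}}\label{app:quillen}

We follow Quillen's argument in \cite{Gra}. Put $M=\cA^\simeq$ and fix $R\in\cA$. The $\infty$-category of pairs $(Q,\xi)$ with $\xi\in\Omega^\infty H(R,Q)$ has finite products, given by $(Q\oplus Q',(\xi,\xi'))$. So its underlying space $E_R$ is an $\EE_\infty$-monoid. It contains $M$ as a retract, via $Q\mapsto(Q,0)$.

The shear of $Q\oplus Q$ is an equivalence of product preserving functors
\[
(Q,\xi)\times(Q,\xi)\simeq(Q,\xi)\times(Q,0).
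\]
After group completion we can cancel the first factor. This shows that $M^\gp\to E_R^\gp$ is an equivalence. The homotopy orbit space $E_R/M$ is the cofiber of $M\to E_R$ in $\EE_\infty$-monoids, so its group completion is contractible. It is connected because $\pi_0H=0$. Hence it is already grouplike, and thus contractible.

Now let $M$ act on $\cE(H)^\simeq$ by adding $(Q,0,0)$. The projection $\cE(H)^\simeq/M\to\cA^\simeq$ that records $R$ has fibers $E_R/M$, so it is an equivalence. Group completion preserves the cofiber sequence $M\to\cE(H)^\simeq\to\cA^\simeq$, and the projection that records $Q$ splits it.\qed

\end{document}
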